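\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{0.7em}{}
\titleformat{\subsection}[runin]{\normalfont\slshape}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thmmain}}
\newtheorem*{introcor}{Corollary \ref{cormain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]}{\end{enumerate}}

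\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Bv}{\mathsf{B}^{\vee}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Rexf}{\mathsf{Rex}^{\mathsf{f}}}
\newcommand{\lmod}{\text{-}\mathsf{mod}}

\begin{document}

\begin{center}
\textbf{\large Reflection Equivariance without Rigidity\\[0.5ex] and Families of Modular Categories}\\[2ex]
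Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Spaces of conformal blocks are reflection equivariant if reversing the orientation dualizes them, compatibly with mapping classes and gluing. For a finite ribbon category, Woike identified reflection equivariance relative to the rigid duality with a modified trace, and he showed that the category is then modular if it produces a modular functor. We solve the same problem for all cyclic framed $E_2$-algebras in finite linear categories, assuming neither rigidity, simplicity, exactness nor self-injectivity. In genus zero, reflection equivariance forces all projective objects to have duals, and it amounts to a modified trace together with a self-dual cocycle. It does not force rigidity, even if the unit has only scalar endomorphisms, but its extension to genus one does. The modular functors that are reflection equivariant in genus zero are exactly those of flat families of modular categories over commutative Frobenius algebras. Among them, the Lyubashenko modular functors are the ones with a one-dimensional value on the sphere.
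\end{abstract}

\tableofcontents

\section{Introduction and summary}

A \emph{modular functor} assigns to oriented surfaces with labeled boundary vector spaces, the \emph{spaces of conformal blocks}, which carry projective mapping class group actions and obey a gluing law \cite{Tur94,BK01}. We use the definition of Brochier and Woike \cite{BW22}. Our target is the symmetric monoidal bicategory $\Rexf$ of finite linear categories and right exact functors over an algebraically closed field $k$ of any characteristic.

The genus zero part of a modular functor is a \emph{cyclic framed $E_2$-algebra}. By \cite{MW23} this is the same as a ribbon Grothendieck-Verdier category \cite{BD13}: a balanced braided category $\A$ with unit $I$, a dualizing object $K$ and a compatible duality $D$. Its monoidal product need not be exact, its unit need not be simple, and $DX$ need not be a dual of $X$ in the rigid sense. Every cyclic framed $E_2$-algebra extends uniquely to three-dimensional handlebodies, and the extension is called its \emph{ansular functor} \cite{MW24a}. Only some of them extend to modular functors.

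\subsection*{Reflection equivariance}
Write $\bar\Sigma$ for $\Sigma$ with the opposite orientation. Reflection equivariance asks for isomorphisms
\begin{equation}\label{eqnstar}\tag{$*$}
\mathfrak F(\Sigma;P_1,\dots,P_n)\cong \mathfrak F(\bar\Sigma;DP_1,\dots,DP_n)^*\qquad\text{for } n\ge1 \text{ and projective } P_1,\dots,P_n\ ,
\end{equation}
where $DP_i$ sits on the same boundary component as $P_i$. The main theorem of Woike's article on this notion \cite[Theorem~5.11]{Woi25} concerns cyclic framed $E_2$-algebras for which $D$ is a rigid duality and $\End(I)=k$, that is, finite ribbon categories. It imposes three conditions on \eqref{eqnstar}: compatibility with gluing, involutivity, and agreement with the isomorphisms that the rigid duality provides at the non-cyclic level. The theorem states that such a structure in genus zero is the same as a modified trace, that it extends to all handlebodies, and that $\A$ is modular if it has such a structure and extends to a modular functor. Whether reflection equivariance by itself implies rigidity is left open in \cite[Remark~4.11]{Woi25}.

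We keep the first two conditions and drop the third. The resulting notion (Definition~\ref{defrefl}) makes sense for every cyclic framed $E_2$-algebra, and we determine it completely. Two terms appear in the answer. A \emph{self-dual braided cocycle} is a braided monoidal structure $J$ on the identity functor that equals its own transpose. A \emph{family of modular categories} over a finite-dimensional commutative algebra $R$ is, roughly, a flat $R$-linear balanced braided category whose fibers at the maximal ideals of $R$ are modular (Definition~\ref{deffamily}). Modular categories are never assumed to be semisimple, and a product of categories always means a direct product.

\begin{introthm}
Let $\A$ be any cyclic framed $E_2$-algebra in $\Rexf$, and let $R=\End(I)$.
\begin{pnum}
\item $\A$ admits a reflection equivariant structure if and only if $K\cong I$, every projective object has a dual, and $\Proj\A$ has a modified trace. In this case, after fixing $K\cong I$, the reflection equivariant structures are in bijection with the pairs $(\tr,J)$ of a modified trace and a self-dual braided cocycle.
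\item A reflection equivariant structure on $\A$ extends to the ansular functor if and only if $\A$ is a finite product of unimodular finite ribbon categories. The extension is unique.
\item $\A$ admits a reflection equivariant structure and extends to a modular functor if and only if $R$ is a Frobenius algebra and $\A$ is a family of modular categories over $R$.
\end{pnum}
\end{introthm}

The setting of \cite{Woi25} is the case in which $\A$ is rigid, $R=k$ and $J=\id$. Outside the rigid case, genus zero and higher genus behave differently, so the question about rigidity has two answers. In genus zero the answer is negative, even for $\End(I)=k$ (Example~\ref{exsuper}), although the projective objects always acquire duals. The answer is positive as soon as the structure extends to the solid torus with one disk, or the monoidal product is exact (Theorem~\ref{thmansular}). As in \eqref{eqnstar}, we always let the reflection act on labels through $D$ itself. If an additional autoequivalence is allowed, even semisimple examples can fail to be rigid (Remark~\ref{remtwisted}); we do not classify such twisted structures.

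\subsection*{The topological characterization of modular categories and their families}
In \cite[Theorem~5.9]{Woi25} modular categories are characterized among those modular functors that are already known to be rigid. We obtain a characterization that refers only to spaces of conformal blocks.

\begin{introcor}
Genus zero restriction gives a bijection between equivalence classes of $\Rexf$-valued modular functors that admit a reflection equivariant structure in genus zero, and balanced braided equivalence classes of families of modular categories over commutative Frobenius algebras. Under this bijection,
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item the modular functors whose ansular functor can be made reflection equivariant correspond to the finite products of modular categories,
\item the modular functors with $\dim\mathfrak F(\mathbb S^2)=1$ correspond to the modular categories, and they are the Lyubashenko modular functors.
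\end{itemize}
\end{introcor}

The simplest families are $\Cc\boxtimes R\lmod$ for a modular category $\Cc$, but not all families have this form (Example~\ref{exfamily}).

\subsection*{Earlier work and the strategy of the proof}
The best available rigidity criteria concern a simple unit. Etingof and Penneys \cite{EP24} showed that a non-negligible object without a dual yields $n!$ linearly independent braids on its $n$-th tensor power. The extension of this argument to negligible objects, presented by McRae \cite{McR26}, proves that $\A$ is rigid if $K\cong I$ and $I$ is simple. We use this theorem, and we also reuse the counting argument. Since rigidity is false in our setting, we run the argument modulo the largest nilpotent ideal of the unit. The reflection isomorphisms then supply the length comparison that is needed to conclude for projective objects (Proposition~\ref{proprigid}).

Cyclic algebras in which projective objects are assumed to have duals are studied by Müller, Woike and Yeral \cite{MWY26}, and their factorization homology is computed by Brown and Haïoun \cite{BH24}. In part (i) this property is a conclusion.

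For part (iii), the proof in \cite{Woi25} compares the skein modules of $\mathbb S^3$ and $\mathbb S^2\times\mathbb S^1$ and relies on the former being one-dimensional. We also play the meridian of a solid torus against its longitude, but at the level of objects of $\A$. This determines the Müger center without any assumption on the unit. The converse is proved by deforming the invertibility of handlebody skein modules \cite[Corollary~6.6]{Woi25} away from the fibers.

\section{Preliminaries on cyclic framed $E_2$-algebras}

\subsection{Finite categories}
A finite category is a linear category equivalent to the category $A\lmod$ of finite-dimensional modules over a finite-dimensional algebra $A$. We write $\ell(X)$ for the length of an object. Projective presentations give the following principle.
\begin{itemize}[topsep=3pt]
\item[(E)] Let $F$ and $G$ be linear functors between finite categories, with $F$ right exact. A natural transformation $F\to G$ on projective objects extends uniquely to all objects. If it is invertible on projective objects and $G$ is right exact, the extension is invertible.
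\end{itemize}

\subsection{The ansular functor and its mirror image}\label{secblocks}
Let $\A$ be a cyclic framed $E_2$-algebra in $\Rexf$. Thus $\A$ has a right exact monoidal product, a braiding $c$, a balancing $\theta$, and an anti-equivalence $D$ with $\A(X\otimes Y,K)\cong\A(X,DY)$ and $\theta_{DX}=D\theta_X$. We identify $D^2$ with the identity through the pivotal structure. A morphism $X\otimes Y\to K$ is called \emph{perfect} if the associated morphism $X\to DY$ is invertible; this condition is symmetric in $X$ and $Y$. Throughout, $R=\End(I)$.

Handlebodies are compact, oriented and, unless stated otherwise, connected, and they come with parametrized disks in their boundary. We identify a genus zero surface with the ball that it bounds. The ansular functor assigns to a handlebody $H$ with $n$ disks a right exact functor $\B(H;-):\A^{\boxtimes n}\to\mathsf{vect}$. If $H$ arises from a possibly disconnected $H'$ by gluing two disks, then $\B(H;-)\cong\B(H';-,\Delta)$, where $\Delta=\int_{X}X\boxtimes DX$. For a tuple $\bX=(X_1,\dots,X_n)$, write $\otimes\bX=X_1\otimes\dots\otimes X_n$. The value on the standard ball with $n$ disks is
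\[
\B_n(\bX)=\A(\otimes\bX,K)^*\ .
\]
We need two features of the correspondence in \cite{MW23}.
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item[(B1)] Each mapping class of the ball is represented by a framed braid and acts through $c$ and $\theta$.
\item[(B2)] We have $\B_{n+1}(\bX,Y)=\B_2(\otimes\bX,Y)$. The isomorphism for gluing along the last disk is the isomorphism for gluing a cylinder whose other label is $\otimes\bX$.
\end{itemize}
The \emph{mirror image} of $\B$ is $\Bv(H;\bX):=\B(\bar H;D\bX)^*$. These functors are left exact, and they glue by insertion of the dual $\nabla=\int^X X\boxtimes DX$ of $\Delta$. Let $X\odot Y=D(DY\otimes DX)$ be the second monoidal product \cite[Section~4.1]{BD13}, with unit $K$, braiding $Dc_{DX,DY}$ and balancing $\theta$. Then
\[
\Bv_n(\bX)=\A(DX_n\otimes\dots\otimes DX_1,K)=\A(I,\odot\bX)\ ,
\]
and (B1), (B2) hold for $\Bv$ and $\odot$. In particular, $\B_2(X,Y)=\A(X,DY)^*$ and $\Bv_2(X,Y)=\A(DY,X)$.

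If $\A=A\lmod$, we identify $\A\boxtimes\A$ with the category of $A$-bimodules by $X\boxtimes DY\mapsto\Hom_k(Y,X)$. Then $\Delta=A$ and $\nabla=A^*$, see \cite{FSS20}. We regard $\otimes$ as a right exact and $\odot$ as a left exact functor $\A\boxtimes\A\to\A$. Since $\Hom(\Delta,X\boxtimes DY)=\A(Y,X)$, we have
\begin{equation}\label{eqnhomdelta}
\Hom(\Delta,M)\cong\A(I,\odot M)\qquad\text{naturally in } M\in\A\boxtimes\A\ .
\end{equation}

\subsection{A reminder on modular functors}\label{secmf}
Let $\mathbb T$ be the torus with one boundary component. Each solid torus $H$ with one disk and boundary $\mathbb T$ defines a map
\[
\Phi_\A(H):\int_{\mathbb T}\A\longrightarrow\A
\]
of modules over the factorization homology $\int_{\mathbb S^1\times[0,1]}\A$. It sends a configuration of labeled disks in $\mathbb T$ to the value of the ansular functor on $H$ with these additional disks, the original disk being outgoing. We use three results.
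\begin{itemize}[itemsep=0pt,topsep=3pt]
\item[(M1)] $\A$ extends to a modular functor if and only if all $\Phi_\A(H)$ with $\partial H=\mathbb T$ are isomorphic as module maps. The extension is then essentially unique. For a modular category, it is Lyubashenko's modular functor \cite{Lyu95}. This is the classification in \cite{BW22}, together with the reduction to genus one proved there.
\item[(M2)] The module endofunctors of $\A$ over $\int_{\mathbb S^1\times[0,1]}\A$ form the Müger center $Z_2(\A)$, see \cite{BJSS21} and the proof of \cite[Proposition~5.1]{Woi25}. Here $Z_2(\A)$ consists of the \emph{transparent} objects, those whose double braiding with every object is trivial.
\item[(M3)] If $\Cc$ is a modular category, i.e.\ a finite ribbon category with $Z_2(\Cc)\simeq\mathsf{vect}$, then $\Phi_\Cc(H)$ is an equivalence \cite[Corollary~6.6]{Woi25}.
\end{itemize}

\subsection{Ideals of the unit}
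An \emph{ideal} is a subobject $\fa\subset I$. We denote by $\fa X$ the image of $\fa\otimes X\to X$, so that $X/\fa X=(I/\fa)\otimes X$. The objects with $\fa X=0$ form a finite balanced braided category $\A/\fa$ with unit $I/\fa$, and $X\mapsto X/\fa X$ is a balanced braided functor $\A\to\A/\fa$. We have $Z_2(\A/\fa)=Z_2(\A)\cap\A/\fa$.

If $\fa X=0$, then the induced morphism $\fa\otimes DX\otimes X\to K$ vanishes, and hence $\fa DX=0$. Therefore $\A/\fa$ is a cyclic framed $E_2$-algebra with the same duality $D$ and with dualizing object $D(I/\fa)$.

As for commutative rings, sums of nilpotent ideals are nilpotent. So there is a largest nilpotent ideal, and the quotient by it has no non-zero nilpotent ideal. If $\fa$ is nilpotent and $X=\fa X$, then $X=0$.

\begin{theorem}[{\cite[Corollary~1.2]{McR26}}]\label{thmmcrae}
If $K\cong I$ and $I$ is simple, then $\A$ is rigid with duals given by $D$.
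\end{theorem}

\subsection{Duals of projective objects and modified traces}
Following the terminology of \cite{MWY26,Woi25}, we call $\A$ \emph{strongly p-rigid} if $K\cong I$ and every projective object has a dual. We then fix an identification $K=I$, so that $P^\vee=DP$ for projective $P$.

In this case $P\otimes-$ is exact, and $P\otimes X$ is projective whenever $X$ has a dual. Being a retract of $P^\vee\otimes P\otimes P^\vee$, the object $P^\vee$ is projective. Hence $\A$ is self-injective, and the projective objects together with $I$ form a ribbon category. The canonical morphism $X\otimes Y\to X\odot Y$ is invertible if $X$ or $Y$ is projective. It respects associativity, braiding and balancing, and we use it as an identification. Finally, $Z_2(\A)$ is closed under subquotients and finite sums, because transparency can be tested against projective objects.

A \emph{modified trace} \cite{GPMT09,GKPM11} is a cyclic family of linear maps $\tr_P:\A(P,P)\to k$, for projective $P$, such that the pairings $(f,g)\mapsto\tr_P(fg)$ are perfect and $\tr$ is invariant under left and right partial traces over objects with a dual. For finite tensor categories, the next lemma is known \cite{GKPM22,SS23}. The argument does not need more than we have assumed.

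\begin{lemma}\label{lemtrace}
Let $\A$ be strongly p-rigid. The formula $\langle g,f\rangle=\tr_P(gf)$, for $g:I\to P$ and $f:P\to I$, is a bijection between modified traces and natural isomorphisms $\A(I,P)\cong\A(P,I)^*$ on $\Proj\A$. Every modified trace satisfies $\tr_{P^\vee}(h^\vee)=\tr_P(h)$.
\end{lemma}

\begin{proof}
Naturality means $\langle hg,f\rangle=\langle g,fh\rangle$. Given such perfect pairings, set
\[
\tr_P(h)=\langle(h\otimes\id)\coev_P,\tev_P\rangle\ ,
\]
with $\coev_P:I\to P\otimes P^\vee$ and $\tev_P:P\otimes P^\vee\to I$. For $g:P\to Q$ and $f:Q\to P$, naturality gives
\[
\tr_P(fg)=\langle(g\otimes\id)\coev_P,\tev_P(f\otimes\id)\rangle
=\langle(\id\otimes g^\vee)\coev_Q,\tev_Q(\id\otimes f^\vee)\rangle=\tr_Q(gf)\ .
\]
So $\tr$ is cyclic and its pairings are perfect. Moving $\tev_X$ from the second argument to the first gives the right partial trace property. Conjugating by the braiding gives the left one.

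For $g:I\to P$ and $f:P\to I$, we get $\tr_P(gf)=\langle g\otimes f^\vee,\tev_P\rangle=\langle g,f\rangle$. Conversely, let $\tr$ be any modified trace. The two partial traces of $(h\otimes\id)\coev_P\,\tev_P$ are $h$ and $h^\vee$. Thus $\tr$ is recovered from its pairing, and $\tr_P(h)=\tr_{P^\vee}(h^\vee)$.
\end{proof}

\section{Reflection equivariance in genus zero}

\subsection{The definition}
By (E), isomorphisms as in \eqref{eqnstar} extend uniquely to natural maps for arbitrary labels. Their source and target glue through $\Delta$ and $\nabla$, respectively, so comparing the gluing laws requires a morphism between these two objects.

\begin{definition}\label{defrefl}
A \emph{reflection equivariant structure} on $\A$ consists of a morphism $\psi:\Delta\to\nabla$ and natural transformations $\rho_H:\B(H;-)\to\Bv(H;-)$, for all balls $H$ with at least one disk, subject to the following conditions.
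\begin{itemize}[itemsep=0pt,topsep=3pt]
\item[(R1)] The $\rho_H$ are invertible on projective labels and natural with respect to mapping classes.
\item[(R2)] If $H$ arises from $H'$ by gluing two disks, the gluing isomorphisms identify $\rho_H$ with
\[
\B(H';-,\Delta)\xrightarrow{\ \rho_{H'}\ }\Bv(H';-,\Delta)\xrightarrow{\ \psi\ }\Bv(H';-,\nabla)\ .
\]
If $H'$ has two components, $\rho_{H'}$ is the extension by (E) of the tensor product of their maps.
\item[(R3)] The map $\rho_{\bar H}(D\bX)$ is the transpose of $\rho_H(\bX)$.
\end{itemize}
A reflection equivariant structure on the ansular functor is defined in the same way, using all handlebodies with at least one disk. We write $\rho_n$ for the map of the standard ball with $n$ disks.
\end{definition}

\begin{remark}
Suppose that $\A$ is self-injective and $\otimes$ is exact. Then the right exact functors that agree with $\Bv$ on projective labels form the cyclic algebra $\bar\A^\dagger$ of \cite[Sections~3 and~4]{Woi25}. Definition~\ref{defrefl} describes the homotopy fixed point structures for $\A\mapsto\bar\A^\dagger$ that are trivial on the underlying linear category. Those considered in \cite[Definition~4.10]{Woi25} are in addition prescribed on the underlying balanced braided category.
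\end{remark}

\subsection{First consequences}
In this subsection, $\A$ is arbitrary and $(\rho,\psi)$ satisfies (R1) and (R2).

\begin{lemma}\label{lempsi}
The morphism $\psi$ is invertible, and $\A$ is self-injective.
\end{lemma}

\begin{proof}
Let $H'$ consist of two cylinders, and label both outer ends by a projective generator $P$. By (R2) and naturality, the isomorphism $\rho_2(P,P)$ factors through $\B(H';P,P,\psi)$, which is therefore injective. The functor $\B(H';P,P,-)=\Hom(-,DP\boxtimes DP)^*$ is exact and faithful. Hence $\psi:A\to A^*$ is injective, and it is bijective for dimension reasons. So $A$ is a symmetric algebra.
\end{proof}

In particular, $D$ preserves projective objects.

\begin{lemma}\label{lemphi}
For each tuple $\bP$ of $n\ge0$ projective objects, there is a unique isomorphism $\phi_\bP:\otimes\bP\to\odot\bP$ such that
\begin{equation}\label{eqnfusion}
\rho_{n+m}(\bP,\bY)=\Bv_{m+1}(\phi_\bP,\bY)\circ\rho_{m+1}(\otimes\bP,\bY)
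\end{equation}
for all tuples $\bY$ of $m$ arbitrary objects with $n+m\ge1$. It is natural in $\bP$. Moreover, $K\cong I$, and the product of two projective objects is projective.
\end{lemma}

\begin{proof}
For projective $Y$, both $\B_2(-,Y)$ and $\Bv_2(-,Y)$ are exact. By (E), $\rho_2(U,Y)$ is invertible for every $U$. Thus
\[
\rho_{n+1}(\bP,Y)\circ\rho_2(\otimes\bP,Y)^{-1}:\A(DY,\otimes\bP)\longrightarrow\A(DY,\odot\bP)
\]
is an isomorphism, natural in the projective object $DY$. It is induced by a unique isomorphism $\phi_\bP$. By (E), this proves \eqref{eqnfusion} for $m=1$.

For general $m$, glue a ball with $n+1$ disks to a ball with $m+1$ disks. By the case $m=1$ and (B2), the composite in (R2) equals $\Bv_{m+1}(\phi_\bP,\bY)$ composed with the corresponding composite for a cylinder labeled $\otimes\bP$. The latter is $\rho_{m+1}(\otimes\bP,\bY)$, again by (R2). This proves \eqref{eqnfusion}. By (R1), the same formula holds for a block $\bP$ of consecutive labels in any position. For $n=0$, we obtain $I\cong K$.

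Let $P,Q$ be projective, and put $U=P\otimes Q$ and $W=DQ\otimes DP$. Applying \eqref{eqnfusion} twice to the isomorphism $\rho_4(P,Q,DQ,DP)$ shows that $\rho_2(U,W)$ is invertible. Choose an epimorphism $S\to U$ with $S$ projective. Since $\B_2(S,W)\to\B_2(U,W)$ is surjective, so is $\A(DW,S)\to\A(DW,U)$. Now $DW=P\odot Q$, so the isomorphism $\phi_{P,Q}^{-1}$ lifts to $S$. Hence $U$ is a direct summand of $S$.
\end{proof}

\subsection{Projective objects have duals}
The isomorphism $\phi_{P,Q}$ need not be the canonical morphism $P\otimes Q\to P\odot Q$, whose invertibility is what duals require. The following proposition closes this gap. Step~1 of its proof is the counting argument of \cite{EP24}, in the form of \cite{McR26}.

\begin{proposition}\label{proprigid}
Suppose that $\A$ is self-injective and $K\cong I$. Suppose also that, for projective $P$ and $Q$, the object $P\otimes Q$ is projective and naturally isomorphic to $P\odot Q$. Then $\A$ is strongly p-rigid.
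\end{proposition}

\begin{proof}
Identify $K=I$. For projective $Q$ and $Q'$, the functor $\A(-\otimes Q,DQ')=\A(-,D(Q\otimes Q'))$ is exact. Since $DQ'$ ranges over all injective objects, $-\otimes Q$ is exact. Hence $-\odot Q$ is exact as well, and (E) gives
\begin{equation}\label{eqnsameproduct}
X\otimes Q\cong X\odot Q\qquad\text{for all } X\in\A,\ Q\in\Proj\A\ .
\end{equation}

Fix a projective object $P$. Let $e:DP\otimes P\to I$ be the evaluation, and put $T=P\otimes DP$ and $\tau=e\circ c_{P,DP}:T\to I$. Let $E$ be the internal endomorphism algebra of $P$, defined by $\A(-,E)\cong\A(-\otimes P,P)$, with action $a:E\otimes P\to P$. Since $\tau$ is perfect, so is
\[
\omega=\tau\circ(a\otimes\id):E\otimes T\longrightarrow I\ .
\]
Thus $E\cong DT=P\odot DP\cong T$. Define $\gamma:T\to E$ by $a(\gamma\otimes\id)=\id_P\otimes e$. This is a morphism of left $E$-modules.

It suffices to show that $\gamma$ is invertible. Indeed, the composite of the unit of $E$ with $\gamma^{-1}$ then satisfies the zigzag identity on $P$. The other zigzag composite $z\in\End(DP)$ satisfies $e(z\otimes\id)=e$ and is therefore the identity.

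Let $\fn$ be the largest nilpotent ideal, and write $\bar X=X/\fn X$. Let $i:Z\to\bar T$ be the kernel of $\bar\gamma$.

\emph{Step 1: $\bar\tau i=0$.} In this step we work in $\A/\fn$ and omit the bars. By the definition of $Z$, we have $(\id_P\otimes e)(i\otimes\id_P)=0$. The balancing axiom and $\theta_{DP}=D\theta_P$ give $\tau=e\,c_{DP,P}^{-1}(\theta_P^{-2}\otimes\id)$. By the hexagon identities,
\[
(\id\otimes\tau)(c_{P,P}\otimes\id)=(\id\otimes e)\,c_{P,T}\ ,\qquad
(\id\otimes\tau)(c_{P,P}^{-1}\otimes\id)=(\id\otimes e)\,c_{T,P}^{-1}(\theta_P^{-2}\otimes\id_T)\ .
\]
By naturality of the braiding, both morphisms vanish after composition with $\id_P\otimes i$. For $f:U\otimes P\to V\otimes P$, define the partial closure
\[
\cl(f)=(\id_V\otimes\tau)(f\otimes\id_{DP})(\id_U\otimes i)\,c_{Z,U}:Z\otimes U\longrightarrow V\ .
\]
Then
\begin{equation}\label{eqncl}
\cl\big((v\otimes\id)f(u\otimes\id)\big)=v\cl(f)(\id_Z\otimes u)\ ,\qquad
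\cl(g\otimes\id_P)=\tau i\otimes g\ ,\qquad \cl(\id\otimes c_{P,P}^{\pm1})=0\ .
\end{equation}
Iterating gives a linear map $\cl^n:\End(P^{\otimes n})\to\A(Z^{\otimes n},I)$.

Define subsets $W_n$ of the braid groups $B_n$ by $W_1=\{1\}$ and
\[
W_n=\{\sigma_r\sigma_{r+1}\cdots\sigma_{n-1}w\mid 1\le r\le n,\ w\in W_{n-1}\}\ ,
\]
so that $|W_n|=n!$. For $r<s\le n$, the braid relations give
\[
(\sigma_r\cdots\sigma_{n-1})^{-1}\sigma_s\cdots\sigma_{n-1}=\sigma_{s-1}\cdots\sigma_{n-2}\,\sigma_{n-1}^{-1}\,\sigma_{n-2}^{-1}\cdots\sigma_r^{-1}\ .
\]
By induction, distinct $w,w'\in W_n$ therefore satisfy $w^{-1}w'=v\sigma_{m-1}^{\pm1}u$ for some $2\le m\le n$ and $u,v\in B_{m-1}$. Now \eqref{eqncl} yields
\[
\cl^n(w^{-1}w')=\delta_{w,w'}\,(\tau i)^{\otimes n}\qquad\text{for } w,w'\in W_n\ .
\]
Suppose that the image $\fa$ of $\tau i$ is non-zero. Then $(\tau i)^{\otimes n}$ has image $\fa^n$, which is non-zero by the choice of $\fn$. So the elements of $W_n$ act by linearly independent endomorphisms, and $\dim\End(P^{\otimes n})\ge n!$ for all $n$.

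On the other hand, $\otimes$ is right exact and there are finitely many simple objects. Hence $\ell(X\otimes Y)\le C\ell(X)\ell(Y)$ for some constant $C$, and $\dim\End(P^{\otimes n})\le\ell(P^{\otimes n})^2$ grows at most exponentially. This is a contradiction.

\emph{Step 2: $Z=0$.} Since $Z$ is an $E$-submodule of $\bar T$, Step~1 shows that $\bar\omega:E\otimes\bar T\to\bar I$ vanishes on $E\otimes Z$. Let $G\cong T\odot-$ be the right adjoint of $E\otimes-$. Then $Z$ lies in the kernel of the mate $\omega':\bar T\to G(\bar I)$ of $\bar\omega$.

Since $\omega$ is perfect, the composite $T\to\bar T\to G(\bar I)$ equals $T\cong G(I)\to G(\bar I)$. As $T$ is projective, $G$ is exact, so $\omega'$ is an epimorphism. By \eqref{eqnsameproduct}, its source $\bar I\otimes T$ and its target $\bar I\odot T$ have the same length. Thus $\omega'$ is invertible and $Z=0$.

\emph{Step 3.} We now know that $\bar\gamma$ is a monomorphism between isomorphic objects of finite length, so it is invertible. The cokernel $X$ of $\gamma$ therefore satisfies $X=\fn X$ and vanishes. Since $T\cong E$, the epimorphism $\gamma$ is invertible.
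\end{proof}

\subsection{The classification in genus zero}
A \emph{braided cocycle} is a natural automorphism $J_{X,Y}$ of $X\otimes Y$ with
\[
(J_{X,Y}\otimes\id)J_{X\otimes Y,Z}=(\id\otimes J_{Y,Z})J_{X,Y\otimes Z}\ ,\qquad J_{Y,X}c_{X,Y}=c_{X,Y}J_{X,Y}\ .
\]
By (E), it is enough to give $J$ on projective objects. The first identity implies $J_{I,X}=J_{I,I}\otimes\id_X$, so $J$ is a braided monoidal structure on the identity functor. We write $J_\bX$ for its iterated structure maps, with $J_X=\id$ and $J_\emptyset=J_{I,I}^{-1}$. If $\A$ is strongly p-rigid, then $J'_{P,Q}=(J_{Q^\vee,P^\vee})^\vee$ is again a braided cocycle. We call $J$ \emph{self-dual} if $J'=J$.

\begin{theorem}\label{thmgenuszero}
A cyclic framed $E_2$-algebra with a reflection equivariant structure is strongly p-rigid. For strongly p-rigid $\A$, the reflection equivariant structures are in bijection with the pairs $(\tr,J)$ of a modified trace and a self-dual braided cocycle. The structure belonging to $(\tr,J)$ is given on projective labels by
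\begin{equation}\label{eqnformula}
\rho_n(\bP)^{-1}:\A(I,\otimes\bP)\longrightarrow\A(\otimes\bP,I)^*\ ,\qquad g\longmapsto\big(f\mapsto\tr(J_\bP^{-1}gf)\big)\ .
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lempsi} and~\ref{lemphi} and Proposition~\ref{proprigid}. Let now $\A$ be strongly p-rigid.

Suppose that $(\rho,\psi)$ satisfies (R1) and (R2). By Lemma~\ref{lemtrace}, $\rho_1$ corresponds to a modified trace $\tr$. Put $J_{P,Q}=\phi_{P,Q}$. Reducing $\rho_4(P,Q,S,Y)$ to $\rho_2$ by \eqref{eqnfusion} in the two possible ways gives the cocycle identity. In the same way, $\phi_\bP=J_\bP$ for all $n\ge1$. Naturality of $\rho_3$ under the half twist of two disks gives the compatibility with the braiding. Now \eqref{eqnfusion} for $m=0$ is \eqref{eqnformula}.

Conversely, let $\tr$ be a modified trace and $J$ any braided cocycle. Define $\rho$ by \eqref{eqnformula} and (E). Since $J_\bP$ intertwines the actions of framed braids, (R1) follows from (B1). The identity $J_{\bP,\bY}=(J_\bP\otimes\id)J_{\otimes\bP,\bY}$ gives \eqref{eqnfusion} with $\phi=J$, for all $n\ge0$. In particular, $(\tr,J)$ can be recovered from $\rho$.

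To find $\psi$, let $H'$ consist of two cylinders with projective outer labels $P,Q$. Then $\rho_{H'}(P,Q,-)$ is an isomorphism onto the exact functor $\Hom(DP\boxtimes DQ,-)$, by (E). So (R2) for $H'$ prescribes the map $\Hom(DP\boxtimes DQ,\psi)$, naturally in $P$ and $Q$. Exactly one $\psi$ satisfies this condition. By (E), the condition then holds for arbitrary outer labels. For two general balls, \eqref{eqnfusion} and (B2) reduce (R2) to the case of two cylinders.

Thus the pairs $(\rho,\psi)$ satisfying (R1) and (R2) correspond bijectively to all pairs $(\tr,J)$. Cyclicity and $\tr(h^\vee)=\tr(h)$ show that the transpose of the family belonging to $(\tr,J)$ is the family belonging to $(\tr,J')$. Hence (R3) is equivalent to $J=J'$.
\end{proof}

\begin{example}[Scalar endomorphisms of the unit do not suffice for rigidity]\label{exsuper}
Let $\operatorname{char}k\ne2$, and let $\A$ be the category of finite-dimensional supermodules over the exterior algebra $\Lambda(\xi,x)$, with even morphisms. Take tensor products over $\Lambda(\xi)$, with $x$ acting as a primitive element, and use the Koszul braiding and $\theta=\id$.

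The unit $I=\Lambda(\xi)$ is dualizing because $\Lambda(\xi)$ is self-injective. Projective objects are free over $\Lambda(\xi)$ and hence have duals. The underlying category is $A\lmod$ for $A=\Lambda(\xi,x)\rtimes\mathbb Z_2$. If $g$ generates $\mathbb Z_2$, the coefficient of $\xi xg$ is a symmetric Frobenius form on $A$. By Lemma~\ref{lemtrace} and Theorem~\ref{thmgenuszero}, $\A$ admits a reflection equivariant structure. We have $\End(I)=k$, but $I$ has length two. So $\A$ is not rigid.
\end{example}

\begin{remark}\label{remtwisted}
It matters that the reflection acts on labels through $D$. Let $\A$ be semisimple with two simple objects $I$ and $K$, with $K\otimes K=0$ and with trivial braiding and balancing. For simple labels, $\B_n$ equals $k$ if exactly one label is $K$ and vanishes otherwise. The same holds for $\Bv_n$ with $I$ in place of $K$, and all structure maps between non-zero spaces are identities. Exchanging the two simple objects therefore makes $\A$ a homotopy fixed point for $\A\mapsto\bar\A^\dagger$. The object $K$ has no dual.
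\end{remark}

\section{Reflection equivariance in higher genus}

\subsection{Extension to handlebodies}
The maps $\rho$ always extend to higher genus. Only their invertibility is in question.

\begin{lemma}\label{lemextend}
A reflection equivariant structure on $\A$ extends uniquely to natural transformations $\rho_H$, for all handlebodies with at least one disk, that are natural with respect to mapping classes and satisfy (R2) and (R3).
\end{lemma}

\begin{proof}
Choose a system of disjoint disks that cuts $H$ into balls. Then (R2) dictates $\rho_H$. The proof of Theorem~\ref{thmgenuszero} shows that $\rho_2$ determines $\psi$. Hence $\psi$ commutes with the exchange of the two factors, and it does not matter how we order the two sides of a disk.

By (R2) in genus zero, $\rho_H$ does not change when a disk is added to the system. Any two systems are related by isotopies and by adding and removing disks \cite{Gia11}. So $\rho_H$ is independent of the system, and consequently natural in $H$. The transposed family is also an extension of the given structure. By uniqueness, (R3) holds.
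\end{proof}

\subsection{The solid torus detects rigidity}
We can now decide when this extension is invertible on projective labels.

\begin{theorem}\label{thmansular}
For a reflection equivariant structure on $\A$, the following are equivalent:
\begin{pnum}
\item It extends to a reflection equivariant structure on the ansular functor.
\item For the solid torus $H$ with one disk, $\rho_H$ is surjective on projective labels.
\item The unit of $\A$ is semisimple.
\item $\A$ is a finite product of unimodular finite ribbon categories.
\item The monoidal product of $\A$ is exact.
\end{pnum}
In this case, $\rho_H$ is invertible for every $H$ as soon as one of the labels is projective.
\end{theorem}

\begin{proof}
We identify $K=I$, so that $I$ is also the unit for $\odot$. The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). The solid torus arises from the ball with three disks by gluing two of them. Since $\psi$ is invertible, the map
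\[
\rho_3(Q,\Delta):\B_3(Q,\Delta)\longrightarrow\Bv_3(Q,\Delta)=\A(DQ,\odot\Delta)
\]
is surjective for all projective $Q$. Choose an epimorphism $\pi:W\to\Delta$, where $W$ is a finite sum of objects $P\boxtimes P'$ with $P,P'$ projective. As $\B_3(Q,\pi)$ is surjective, naturality of $\rho_3$ shows that $\odot\pi$ is an epimorphism.

Let $p:\Delta\to I\boxtimes I$ be the structure map of the end. Under \eqref{eqnhomdelta}, $\id_\Delta$ corresponds to a section of $\odot p:\odot\Delta\to I$. Therefore $\odot(p\pi):\odot W\to I$ is an epimorphism.

Let $q:I\to L$ be a simple quotient, with kernel $\fm$, and suppose that $(q\boxtimes q)p=0$. Then each component of $p\pi$ lies in
\[
\A(P,\fm)\otimes_k\A(P',I)+\A(P,I)\otimes_k\A(P',\fm)\ .
\]
So $\odot(p\pi)$ has image in $\fm$, a contradiction. Hence $(q\boxtimes q)p\ne0$. As a bimodule map $A\to\Hom_k(DL,L)$, this morphism sends $1$ to $q\circ Dq$. Thus $q\circ Dq$ is a non-zero morphism between simple objects, and $q$ splits. An object of finite length all of whose simple quotients split off is semisimple.

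(iii)$\Rightarrow$(iv). Since $\A$ is braided, the decomposition of $I$ into simple objects decomposes $\A$ into a product of cyclic framed $E_2$-algebras. Each factor has a simple dualizing unit and is a finite ribbon category by Theorem~\ref{thmmcrae}. By $\rho_1$, its unit embeds into its projective cover. This is unimodularity.

The implication (iv)$\Rightarrow$(v) is clear.

(v)$\Rightarrow$(i). For projective $P$, the functors $\B_{m+1}(P,-)$ and $\Bv_{m+1}(P,-)$ are now exact on $\A^{\boxtimes m}$. By (E), $\rho_{m+1}(P,-)$ is invertible on all objects. Cut $H$ into a single ball and use that $\psi$ is invertible. This proves (i) and the final assertion.
\end{proof}

The obstruction in (ii) involves only the self-gluing of a pair of pants. So it also rules out gluing-compatible isomorphisms \eqref{eqnstar} on all surfaces for a modular functor with a non-rigid circle category.

\section{Families of modular categories}

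We now determine which reflection equivariant cyclic framed $E_2$-algebras extend to modular functors.

\subsection{Families and their Müger centers}
Every linear braided category is linear over $R=\End(I)$. For a maximal ideal $\fm\subset R$, we call $\A/\fm I$ the \emph{fiber} of $\A$ at $\fm$.

\begin{definition}\label{deffamily}
A \emph{family of modular categories over $R$} is a balanced braided category $\A$ in $\Rexf$ with $\End(I)=R$ such that
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item every projective object $P$ has a dual, and $\theta_{P^\vee}=\theta_P^\vee$,
\item $\A(P,Q)$ is a projective $R$-module for all projective objects $P$ and $Q$,
\item every fiber of $\A$ is a modular category.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemfamilycyclic}
A family of modular categories over a Frobenius algebra $R$ is a strongly p-rigid cyclic framed $E_2$-algebra with dualizing object $I$.
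\end{lemma}

\begin{proof}
Write $\A=A\lmod$ and $\bar A=A/\fm A$ for a maximal ideal $\fm\subset R$. The algebra $A$ is projective over the self-injective algebra $R$. So $\mathrm{Ext}^j_A(\bar A,A)=\mathrm{Ext}^j_R(R/\fm,A)$ is $\bar A$ for $j=0$ and vanishes otherwise. For an $\bar A$-module $X$, this gives $\mathrm{Ext}^1_A(X,A)=\mathrm{Ext}^1_{\bar A}(X,\bar A)$, which vanishes because finite tensor categories are self-injective. Every simple $A$-module lies in a fiber, so $\A$ is self-injective.

Let $DX$ be the internal hom from $X$ to $I$. Duals of projective objects are projective, hence injective. The formula $\A(P,DX)\cong\A(X,P^\vee)$ therefore shows that $D$ is exact. As $D$ restricts to an anti-equivalence of $\Proj\A$, it is an anti-equivalence of $\A$. The identity $\theta_{DX}=D\theta_X$ extends from projective objects to all objects by naturality.
\end{proof}

\begin{proposition}\label{propfamily}
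For a strongly p-rigid cyclic framed $E_2$-algebra $\A$, the following are equivalent:
\begin{pnum}
\item There is a nilpotent ideal $\fn\subset I$ such that $\A/\fn$ is a finite product of modular categories.
\item The functor $R\lmod\to Z_2(\A)$, $M\mapsto M\otimes_RI$, is an equivalence.
\item $R$ is a Frobenius algebra, and $\A$ is a family of modular categories over $R$.
\end{pnum}
If these conditions hold, $\Proj\A$ has a modified trace.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Put $\bar I=I/\fn$. All simple objects lie in $\A/\fn$, and the transparent objects of $\A/\fn$ are sums of simple summands of $\bar I$. So the largest semisimple quotient of a transparent object $W$ is $\bar I\otimes W$.

Let $W\to I$ be a projective cover in the finite category $Z_2(\A)$, with kernel $W'$. Then $\bar I\otimes W\to\bar I$ is invertible. Tensoring $0\to W'\to W\to I\to0$ with a projective resolution $P_\bullet$ of $\bar I$ in $\A$ gives a short exact sequence of complexes. Since $H_1(P_\bullet\otimes I)=0$, the map $\bar I\otimes W'\to\bar I\otimes W$ is a monomorphism. Thus $\bar I\otimes W'=0$, and so $W'=0$. Hence $I$ is projective in $Z_2(\A)$. It surjects onto every simple transparent object, so it is a projective generator.

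(ii)$\Rightarrow$(iii). All subquotients of $I$ are transparent. Since $I\cong DI$, the socle and the top of the $R$-module $R$ have the same length. So each local factor of $R$ has a simple socle, and $R$ is Frobenius.

For a maximal ideal $\fm\subset R$, the object $L=I/\fm I$ is simple. Its dual $DL$ is simple, transparent and annihilated by $\fm$, so $DL\cong L$. By Theorem~\ref{thmmcrae} the fiber is a finite ribbon category, and by (ii) it is modular. Finally, for projective $P$ and $Q$, the functor
\[
M\longmapsto M\otimes_R\A(P,Q)=\A\big(P,(M\otimes_RI)\otimes Q\big)
\]
is exact. So $\A(P,Q)$ is projective over $R$.

(iii)$\Rightarrow$(i). Take $\fn=\operatorname{rad}(R)I$.

For the last assertion, let $K'$ be the image of $I$ under the Nakayama functor, so that $\A(P,K')\cong\A(I,P)^*$ for projective $P$. Since $\A$ is self-injective, this functor is an $R$-linear equivalence, and $\End(K')=R$. For projective $P$ and $Q$, we have
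\[
\A(P,K'\otimes Q^\vee)\cong\A(I,P\otimes Q)^*\ .
\]
The balancings of $P$ and $Q$ act in the same way on the right hand side. Hence $\theta_{K'\otimes X}=\id\otimes\theta_X$ for projective $X$, and by (E) for all $X$. Taking $X=I$ gives $\theta_{K'}=\id$, and then the balancing axiom shows that $K'$ is transparent.

Under (ii), $K'$ is a faithful module over the commutative self-injective algebra $R$, so it has $R$ as a direct summand. As $\End(K')=R$, we get $K'\cong I$. Now apply Lemma~\ref{lemtrace}.
\end{proof}

\begin{example}\label{exfamily}
For a modular category $\Cc$ and a commutative Frobenius algebra $R$, we have the constant family $\Cc\boxtimes R\lmod$.

For a non-constant one, let $\operatorname{char}k=p$ and $R=k[s]/(s^2)$. Consider the Hopf $R$-algebra $O=R[x]/(x^p-sx)$ with $x$ primitive. Its Drinfeld double $A=O\otimes_R\Hom_R(O,R)$ is commutative, cocommutative and free over $R$. The quasitriangular structure of $A$ is a bicharacter, and the associated quadratic form gives a ribbon element. So $A\lmod$, with the product $\otimes_R$, is a family whose fiber is the module category of the factorizable ribbon Hopf algebra $A/sA\cong k[x,y]/(x^p,y^p)$. In the center $R\otimes_kA/sA$ of the constant family, every nilpotent element has vanishing $p$-th power. In $A$, the nilpotent element $x$ satisfies $x^p=sx\neq0$.
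\end{example}

\subsection{Moving a disk around the solid torus}\label{secpush}
Let $\A$ be strongly p-rigid with a modified trace, and let $H$ be the standard solid torus with one disk. We place an additional disk with label $X$ near the boundary of $\mathbb T=\partial H$. Cutting $H$ along a meridian disk shows that $\Phi_\A(H)$ sends this configuration to $X\otimes\F$, where $\F=\otimes\Delta$.

By Lemma~\ref{lemtrace}, $\B_n(\bP)\cong\A(I,\otimes\bP)$ for projective labels. The copairing that belongs to the pairing $\A(I,P\otimes Q)$ is $\int^{P\in\Proj\A}P\boxtimes P^\vee$, with the gluing given by evaluation; compare \cite[Lemma~3.3]{MWY26}. Thus $\F=\int^{P}P\otimes P^\vee$, and we denote its structure maps by $\iota_P$.

Moving $X$ around the adjacent end of the handle is a framed meridian loop $\mu$. By (B1), it acts on $X\otimes\F$ through the double braiding with the first factor of $\Delta$:
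\begin{equation}\label{eqnmu}
\mu_X(\id\otimes\iota_P)=(\id\otimes\iota_P)(c_{P,X}c_{X,P}\otimes\id)\ .
\end{equation}
Moving $X$ through the handle passes it across the cut. This acts by the isomorphism $(X\boxtimes I)\otimes\Delta\cong\Delta\otimes(I\boxtimes X)$ that is the mate of $\B_2(U\otimes X,V)=\B_2(U,X\otimes V)$. For projective $X$, the zigzag identity shows that the induced isomorphism $\beta_X:X\otimes\F\to\F\otimes X$ is
\begin{equation}\label{eqnbeta}
\beta_X(\id_X\otimes\iota_P)=(\iota_{X\otimes P}\otimes\id_X)(\id_{X\otimes P\otimes P^\vee}\otimes\tcoev_X)\ ,
\end{equation}
where $\tcoev_X:I\to X^\vee\otimes X$. Braiding $X$ back past both ends of the handle completes a longitude $\lambda$. It acts by
\begin{equation}\label{eqnlambda}
\lambda_X=c_{X,\F}^{-1}\,\beta_X\,(\theta_X^{-j}\otimes\id)\ ,
\end{equation}
where the integer $j$ records the framing. The loops $\mu$ and $\lambda$ are represented by simple non-separating arcs, and they generate $\pi_1(\mathbb T)$.

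\subsection{From modular functors to families}
Let $\mathcal B\subset\A=A\lmod$ be a full subcategory that is closed under subquotients and finite sums. Then $\mathcal B$ is the module category of a quotient algebra of $A$. As a bimodule, this algebra is a quotient $\Delta_{\mathcal B}\in\mathcal B\boxtimes D\mathcal B$ of $\Delta$.

\begin{lemma}\label{lemquotient}
Let $\A$ be strongly p-rigid with a modified trace, and suppose that $\A$ extends to a modular functor. If $\mathcal B\subset Z_2(\A)$, then $\otimes\Delta_{\mathcal B}$ is a quotient of $I$.
\end{lemma}

\begin{proof}
Morphisms $q:\F\to Y$ correspond bijectively to natural families
\[
z_P=(q\iota_P\otimes\id)(\id\otimes\tcoev_P):P\longrightarrow Y\otimes P\ .
\]
By (E), such a family extends to all objects. The assignment $q\mapsto z_I$ is natural in $Y$, so $z_I=q\eta$ for a fixed morphism $\eta:I\to\F$.

Call $q$ \emph{$\lambda$-invariant} if $(\id\otimes q)\lambda_X=\id\otimes q$ for all projective $X$, and similarly for $\mu$. For $\lambda$-invariant $q$, the formulas \eqref{eqnbeta} and \eqref{eqnlambda} give
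\[
z_{X\otimes P}=(c_{X,Y}\otimes\id)(\theta_X^j\otimes z_P)\ .
\]
By (E), this also holds for $P=I$. Therefore a $\lambda$-invariant morphism $q$ with $q\eta=0$ vanishes.

There is a mapping class $f$ of $\mathbb T$, supported away from the boundary and the additional disk, that takes $\lambda$ to $\mu^{\pm1}$. We choose the framing of $\lambda$ so that this holds for the framed loops. By (M1), $\Phi_\A(H)\cong\Phi_\A(H)\circ f_*$ as module maps. Let $S\in\operatorname{Aut}(\F)$ be the component of this isomorphism at the empty configuration. By compatibility with the module structure, its component at the disk labeled $X$ is $\id_X\otimes S$. Naturality gives
\[
(\id\otimes S)\lambda_X=\mu_X^{\pm1}(\id\otimes S)\ .
\]
So $qS$ is $\lambda$-invariant whenever $q$ is $\mu$-invariant.

Let $Y$ be the cokernel of $I\xrightarrow{S\eta}\F\to\otimes\Delta_{\mathcal B}$, and let $q:\F\to Y$ be the projection. As the objects of $\mathcal B$ are transparent, $q$ is $\mu$-invariant. We also have $qS\eta=0$. Hence $qS=0$ and $Y=0$.
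\end{proof}

\begin{proposition}\label{propnecessary}
Under the assumptions of Lemma~\ref{lemquotient}, $\A$ satisfies the conditions of Proposition~\ref{propfamily}.
\end{proposition}

\begin{proof}
First let $\mathcal B$ consist of the semisimple transparent objects. By Lemma~\ref{lemquotient}, the sum $T=\bigoplus_VV\otimes DV$ over the isomorphism classes of simple transparent objects is a quotient of $I$. Each summand is non-zero, since its evaluation is non-zero.

Fix $V$, and choose a simple quotient $L$ of $V\otimes DV$. Then $L=I/\fm$ for a maximal ideal $\fm\subset I$. In particular, $L$ is transparent and $L\otimes L=L$. The object $L\otimes T$ is a quotient of $L$. Its summands $L\otimes V\otimes DV$ and $L\otimes L\otimes DL=L\otimes DL$ are both non-zero. So $V\cong L$ and $L\otimes DL\cong L$. Since $L\otimes DL$ is a quotient of the simple object $DL$, we get $DL\cong L$.

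Thus the simple transparent objects are exactly the quotients $I/\fm$ by maximal ideals, and each of them is self-dual. They are pairwise non-isomorphic, because $\fm$ is the largest ideal that annihilates $I/\fm$. The intersection $\fn$ of the maximal ideals annihilates every composition factor of $I$, as these are transparent. Hence $\fn$ is nilpotent, and $\A/\fn=\prod_\fm\A/\fm$. Each $\Cc=\A/\fm$ is a finite ribbon category by Theorem~\ref{thmmcrae}.

Now let $\mathcal B=Z_2(\Cc)$. Its only simple object is $L=I/\fm$. So all composition factors of $\Delta_{\mathcal B}\in\Cc\boxtimes\Cc$ are isomorphic to $L\boxtimes L$. The functor $\otimes:\Cc\boxtimes\Cc\to\Cc$ is exact, and hence $\ell(\Delta_{\mathcal B})=\ell(\otimes\Delta_{\mathcal B})$. By Lemma~\ref{lemquotient}, $\otimes\Delta_{\mathcal B}$ is a quotient of $I$. It is annihilated by $\fm$, so it has length at most one. The quotient algebra that defines $\mathcal B$ is therefore simple. This means $Z_2(\Cc)\simeq\mathsf{vect}$.
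\end{proof}

\subsection{From families to modular functors}
Let $\A=A\lmod$ be a family of modular categories over a Frobenius algebra $R$. By Lemma~\ref{lemfamilycyclic} and Proposition~\ref{propfamily}, Section~\ref{secpush} applies to $\A$. For a maximal ideal $\fm\subset R$, we denote the fiber by $\Cc$ and the reduction by $\bar X=X/\fm X$. For projective $P$, we have
\begin{equation}\label{eqnbasechange}
\A(P,X)\otimes_RR/\fm\cong\Cc(\bar P,\bar X)\ ,
\end{equation}
and every projective object of $\Cc$ is of the form $\bar P$. We use the following form of Nakayama's lemma.
\begin{itemize}[topsep=3pt]
\item[(N)] An $R$-linear map to a projective $R$-module is invertible if it is invertible modulo every $\fm$.
\end{itemize}

\begin{lemma}\label{lemprojective}
For projective $P$, the object $P\otimes\F$ is projective and has $P$ as a direct summand.
\end{lemma}

\begin{proof}
The bimodule $M=(P\boxtimes I)\otimes\Delta$ is $P\otimes A$. It is a module over $A^e=A\otimes_RA^{\mathrm{op}}$, and it is projective over $R$. Its reduction $\bar M$ is the corresponding bimodule for $\bar P\in\Cc$. By \eqref{eqnhomdelta} and the rigidity of $\Cc$, the functor $\Hom(\bar M,-)\cong\Cc(\bar P,\otimes(-))$ on $\Cc\boxtimes\Cc$ is exact. So $\bar M$ is projective over $A^e/\fm A^e$.

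A projective cover of $M$ over $A^e$ is therefore invertible modulo every $\fm$. By (N), $M$ is projective over $A^e$. The bimodule $A\otimes_kA$ has the form $Q\boxtimes Q'$ with $Q,Q'$ projective, and $A^e$ is its quotient that identifies the two $R$-actions. These actions agree on $Q\otimes Q'$, so $\otimes A^e=Q\otimes Q'$ is projective. Hence $P\otimes\F=\otimes M$ is projective.

The morphism $\eta:I\to\F$ from the proof of Lemma~\ref{lemquotient} has a retraction, given by the family $z_P=\id_P$. This proves the second assertion.
\end{proof}

\begin{proposition}\label{propsufficient}
A family of modular categories over a Frobenius algebra extends to a modular functor.
\end{proposition}

\begin{proof}
We first show that $\Phi_\A(H)$ is an equivalence. The ind-completion of $\A$ is cp-ribbon in the sense of \cite{BH24}. By \cite[Theorem~3.10]{BH24} and its corollary for cp-ribbon categories, the ind-completion of $\int_{\mathbb T}\A$ is the free cocompletion of the skein category $\mathsf{Sk}_\A$ of ribbon graphs in $\mathbb T\times[0,1]$ colored by projective objects.

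Every object of $\mathsf{Sk}_\A$ is isomorphic to a single disk with a projective label $P$, and $\Phi_\A(H)$ sends it to $P\otimes\F$. By Lemma~\ref{lemprojective}, these objects are projective and generate $\A$. So it suffices to show that the maps
\begin{equation}\label{eqnskein}
\mathsf{Sk}_\A(P,Q)\longrightarrow\A(P\otimes\F,Q\otimes\F)
\end{equation}
are bijective.

The algebra $R$ acts on the source by multiplying a coupon. The choice of coupon does not matter because $\mathbb T$ is connected. The map \eqref{eqnskein} is $R$-linear, and its target is projective over $R$ by Lemma~\ref{lemprojective}.

The source is presented by ribbon graphs, modulo isotopy, linearity in the coupons, and the replacement of a graph in a cube by its evaluation. By \eqref{eqnbasechange}, this presentation reduces modulo $\fm$ to that of $\mathsf{Sk}_\Cc(\bar P,\bar Q)$. The target reduces to $\Cc(\bar P\otimes\bar\F,\bar Q\otimes\bar\F)$, and $\bar\F$ is the corresponding coend of $\Cc$.

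By general position, the morphisms of $\mathsf{Sk}_\A$ are generated by the morphisms of $\Proj\A$ and by the moves of a single strand along $\mu^{\pm1}$ and $\lambda^{\pm1}$. Their images are given by $f\mapsto f\otimes\id_\F$ and by \eqref{eqnmu}--\eqref{eqnlambda}. These formulas involve only the ribbon structure on projective objects, so they commute with reduction. Thus \eqref{eqnskein} reduces to the corresponding map for $\Cc$, which is bijective by (M3). By (N), the map \eqref{eqnskein} is bijective.

Any other handlebody $H'$ with boundary $\mathbb T$ differs from $H$ by a mapping class, so $\Phi_\A(H')$ is an equivalence as well. By (M2), the module autoequivalence $\Phi_\A(H')\Phi_\A(H)^{-1}$ corresponds to an invertible object of $Z_2(\A)$. By Proposition~\ref{propfamily}, this is an invertible $R$-module. Since $R$ is Artinian, it is free of rank one. Hence $\Phi_\A(H)\cong\Phi_\A(H')$ as module maps, and (M1) applies.
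\end{proof}

\section{The main theorem}

It remains to combine the results of the last three sections.

\begin{theorem}\label{thmmain}
Let $\A$ be any cyclic framed $E_2$-algebra in $\Rexf$, and let $R=\End(I)$.
\begin{pnum}
\item $\A$ admits a reflection equivariant structure if and only if $K\cong I$, every projective object has a dual, and $\Proj\A$ has a modified trace. In this case, after fixing $K\cong I$, the reflection equivariant structures are in bijection with the pairs $(\tr,J)$ of a modified trace and a self-dual braided cocycle.
\item A reflection equivariant structure on $\A$ extends to the ansular functor if and only if $\A$ is a finite product of unimodular finite ribbon categories. The extension is unique.
\item $\A$ admits a reflection equivariant structure and extends to a modular functor if and only if $R$ is a Frobenius algebra and $\A$ is a family of modular categories over $R$.
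\end{pnum}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thmgenuszero}, since $J=\id$ is always available. Part (ii) is Lemma~\ref{lemextend} and Theorem~\ref{thmansular}. The forward implication in (iii) follows from (i) and Proposition~\ref{propnecessary}.

Conversely, suppose that the balanced braided category underlying $\A$ is a family of modular categories over a Frobenius algebra. By Lemma~\ref{lemfamilycyclic}, it has a cyclic structure with dualizing object $I$. Any two cyclic structures on a balanced braided category differ by an invertible transparent object \cite[Theorem~4.2]{MW24b}. Such an object is trivial by Proposition~\ref{propfamily}, so $K\cong I$. Now $\A$ admits a reflection equivariant structure by Proposition~\ref{propfamily} and (i). It extends to a modular functor by Proposition~\ref{propsufficient}.
\end{proof}

\begin{corollary}\label{cormain}
Genus zero restriction gives a bijection between equivalence classes of $\Rexf$-valued modular functors that admit a reflection equivariant structure in genus zero, and balanced braided equivalence classes of families of modular categories over commutative Frobenius algebras. Under this bijection,
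\begin{itemize}[itemsep=0pt,topsep=3pt]
\item the modular functors whose ansular functor can be made reflection equivariant correspond to the finite products of modular categories,
\item the modular functors with $\dim\mathfrak F(\mathbb S^2)=1$ correspond to the modular categories, and they are the Lyubashenko modular functors.
\end{itemize}
\end{corollary}

\begin{proof}
The bijection follows from (M1), Theorem~\ref{thmmain}~(iii) and the uniqueness of the cyclic structure established in its proof. By Theorem~\ref{thmansular} and Proposition~\ref{propfamily}, the ansular functor of a family can be made reflection equivariant exactly if $R$ is semisimple. In that case the family is the product of its fibers. Finally, $\mathfrak F(\mathbb S^2)=\A(I,K)^*\cong R^*$ is one-dimensional exactly if $R=k$, and the last assertion is part of (M1).
\end{proof}

\small
\begin{thebibliography}{GKPM22}

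\bibitem[BD13]{BD13} M.~Boyarchenko and V.~Drinfeld. A duality formalism in the spirit of Grothendieck and Verdier. \emph{Quantum Topol.}, 4(4):447--489, 2013.

\bibitem[BH24]{BH24} J.~Brown and B.~Haïoun. Skein categories in non-semisimple settings. arXiv:2406.08956, 2024.

\bibitem[BJSS21]{BJSS21} A.~Brochier, D.~Jordan, P.~Safronov, and N.~Snyder. Invertible braided tensor categories. \emph{Algebr. Geom. Topol.}, 21(4):2107--2140, 2021.

\bibitem[BK01]{BK01} B.~Bakalov and A.~Kirillov, Jr. \emph{Lectures on tensor categories and modular functors}. Amer. Math. Soc., 2001.

\bibitem[BW22]{BW22} A.~Brochier and L.~Woike. A classification of modular functors via factorization homology. arXiv:2212.11259, 2022.

\bibitem[EP24]{EP24} P.~Etingof and D.~Penneys. Rigidity of non-negligible objects of moderate growth in braided categories. arXiv:2412.17681, 2024.

\bibitem[FSS20]{FSS20} J.~Fuchs, G.~Schaumann, and C.~Schweigert. Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem. \emph{Trans. Amer. Math. Soc.}, 373(1):1--40, 2020.

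\bibitem[Gia11]{Gia11} J.~Giansiracusa. The framed little 2-discs operad and diffeomorphisms of handlebodies. \emph{J. Topol.}, 4(4):919--941, 2011.

\bibitem[GKPM11]{GKPM11} N.~Geer, J.~Kujawa, and B.~Patureau-Mirand. Generalized trace and modified dimension functions on ribbon categories. \emph{Selecta Math.}, 17(2):453--504, 2011.

\bibitem[GKPM22]{GKPM22} N.~Geer, J.~Kujawa, and B.~Patureau-Mirand. M-traces in (non-unimodular) pivotal categories. \emph{Algebr. Represent. Theory}, 25:759--776, 2022.

\bibitem[GPMT09]{GPMT09} N.~Geer, B.~Patureau-Mirand, and V.~Turaev. Modified quantum dimensions and re-normalized link invariants. \emph{Compositio Math.}, 145(1):196--212, 2009.

\bibitem[Lyu95]{Lyu95} V.~Lyubashenko. Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity. \emph{Comm. Math. Phys.}, 172:467--516, 1995.

\bibitem[McR26]{McR26} R.~McRae. Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras. arXiv:2611.17732, 2026.

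\bibitem[MW23]{MW23} L.~Müller and L.~Woike. Cyclic framed little disks algebras, Grothendieck-Verdier duality and handlebody group representations. \emph{Quart. J. Math.}, 74(1):163--245, 2023.

\bibitem[MW24a]{MW24a} L.~Müller and L.~Woike. Classification of consistent systems of handlebody group representations. \emph{Int. Math. Res. Not.}, 2024(6):4767--4803, 2024.

\bibitem[MW24b]{MW24b} L.~Müller and L.~Woike. The distinguished invertible object as ribbon dualizing object in the Drinfeld center. \emph{Selecta Math.}, 30(98), 2024.

\bibitem[MWY26]{MWY26} L.~Müller, L.~Woike, and D.~Yeral. Cyclic algebras, cp-rigidity and Davydov-Yetter homology. arXiv:2612.44792, 2026.

\bibitem[SS23]{SS23} T.~Shibata and K.~Shimizu. Modified traces and the Nakayama functor. \emph{Algebr. Represent. Theory}, 26:513--551, 2023.

\bibitem[Tur94]{Tur94} V.~Turaev. \emph{Quantum invariants of knots and 3-manifolds}. De Gruyter, 1994.

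\bibitem[Woi25]{Woi25} L.~Woike. Reflection equivariance and the Heisenberg picture for spaces of conformal blocks. arXiv:2507.22820, 2025.

\end{thebibliography}

\end{document}
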